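\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathrm L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\cF}{\mathsf{F}}
\newcommand{\cJ}{\mathsf{J}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\RDer}{RDer}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Harr}{Harr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}

\swapnumbers
\theoremstyle{definition}
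\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{On cohomology comparison for diagrams of commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every diagram of commutative algebras in characteristic zero, and hence every separated scheme of finite type, has the same deformations and the same Andr\'e--Quillen cohomology in positive degrees as a single normal domain.
Over a field algebraic over $\Q$, we deduce that every positively graded dg Lie algebra of finite type, and every complete Noetherian local algebra with that residue field, arises from the deformations of such a domain.
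\end{abstract}

\section{Introduction}

A scheme, a morphism of schemes and an action of a group on a ring are all described by diagrams of commutative algebras.
One way to control the deformations of a diagram is to resolve the coloured operad which describes it.
This is the approach of M.~Markl \cite{Markl} and M.~Doubek \cite{Doubek}, and it produces $L_\infty$-algebras.
For associative algebras there is a second way.
The Cohomology Comparison Theorem (CCT) of Gerstenhaber and Schack \cite{GS1,GS2} replaces the diagram by a single algebra with the same cohomology and deformation theory.
The paper \cite{Doubek} closes by asking for an operadic understanding of this theorem.

The algebra of Gerstenhaber and Schack is an algebra of triangular matrices.
It is noncommutative even if the diagram consists of commutative algebras, and it records Hochschild cohomology, whereas commutative deformations are governed by Andr\'e--Quillen cohomology.
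The dg Lie algebra controlling a commutative diagram is known \cite{LM,MM}, but we know of no theorem comparing it with that of a single commutative algebra.
Such a theorem has a strong consequence: every deformation problem for schemes is a deformation problem for an \emph{affine} scheme.
The closest earlier result is Schlessinger's comparison of a projective variety with its affine cone \cite{Sch}, which Vakil used to prove Murphy's law for isolated singularities \cite{Vakil}.
It requires a polarization and vanishing hypotheses, and a deformation along which the polarization does not extend is lost in the cone.

We prove the commutative CCT for arbitrary diagrams over arbitrary small categories in characteristic $0$, see the main Theorem~\ref{MAIN}.
The single algebra is explicit and is a normal domain.
The comparison holds at the level of dg Lie algebras, in all positive degrees.
The algebra is not Noetherian, and its derivations are not those of the diagram.
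The latter is unavoidable: we show that no commutative algebra has the same derivations as the projective line.

The construction has two stages.
We first store the diagram in the weights of a multigraded algebra $S$, which turns out to be Koszul.
We then remove the grading by passing to a cone built from the Koszul complex of $S$.
Both stages adjoin infinitely many variables, and a depth argument shows that the unwanted cohomology then vanishes.

As an application we obtain a realization theorem.
If the ground field is algebraic over $\Q$, then every graded Lie algebra of finite type in positive degrees is the positive Andr\'e--Quillen cohomology of a domain.
Also every complete Noetherian local algebra with that residue field, algebraizable or not, is the universal deformation ring of a domain.

\tableofcontents
\bigskip

In \textbf{Section \ref{SectionBasics}}, we recall tangent Lie algebras and give two ways of comparing them.
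The vanishing results are collected in Section \ref{SectionNegligible}.

In \textbf{Section \ref{SectionStatement}}, we subdivide the category, construct the algebra $S$ and the diagram algebra $B$, and state the main theorem.

In \textbf{Section \ref{SectionProof}}, we prove it.
Section \ref{SectionDiscussion} explains the role of each ingredient and shows that degree $0$ cannot be included.

In \textbf{Section \ref{SectionRealization}}, we apply the main theorem to the diagram of polynomial algebras and obtain the realization theorem.

\section{Basics}\label{SectionBasics}

\subsection{Conventions and reminder}

The following conventions hold throughout.
\begin{itemize}
\item $k$ is a field of characteristic $0$, and $\ot$ means $\ot_k$ unless indicated otherwise.
\item An \emph{algebra} is unital and commutative. A \emph{dg algebra} is unital and graded commutative. Differentials have degree $+1$ and complexes may be unbounded.
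\item A \emph{diagram} is a covariant functor on a small category.
\item A \emph{quism} is a quasi-isomorphism. \emph{Fibre} means homotopy fibre.
\item Many objects carry a second grading, by \emph{weights} in an abelian group. Weights do not affect signs. We write $M_\gamma$ for the part of weight $\gamma$ and put $M(\gamma)_\delta:=M_{\gamma+\delta}$.
\item \textbf{All maps and derivations preserve weights.} In particular, $\Hom$ and $\Der$ denote complexes of weight preserving maps.
\end{itemize}

We use the projective model structure on dg algebras and on diagrams of dg algebras \cite{Hinich,LM}.
A \emph{cell extension} $Q_0\to Q$ is obtained by adjoining free generators in a well-ordered way, the differential of each lying in the part built before it.
In a diagram, a generator is adjoined at one object, together with its free images under all arrows.
A \emph{resolution} is a surjective quism $Q\to R$, where $Q$ is a cell extension of $k$.

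\begin{definition}
Let $R$ be a dg algebra or a diagram of dg algebras, let $Q\to R$ be a resolution and let $M$ be a dg $R$-module.
Put
\[
\RDer(R,M):=\Der(Q,M),\qquad \T(R):=\Der(Q,Q).
\]
The dg Lie algebra $\T(R)$ is the \textbf{tangent Lie algebra} of $R$.
Its cohomology $T^i(R):=H^i(\T(R))$ is the \textbf{Andr\'e--Quillen cohomology} of $R$.
The relative versions $\RDer_{R_0}(R,M)$ and $\T(R/R_0)$ are defined using a cell extension of $R_0$ and $R_0$-linear derivations.
\end{definition}

Up to quisms, these objects do not depend on the resolution, and they are invariant under quisms of $R_0$, $R$ and $M$ \cite{Hinich}.
For $R_0\to R\to R'$ and an $R'$-module $M$, the fibre of $\RDer_{R_0}(R',M)\to\RDer_{R_0}(R,M)$ is $\RDer_R(R',M)$.
For an $R$-module $Y$, base change gives
\begin{equation}\label{EQBaseChange}
\RDer_{R_0}(R,Y)\simeq\RDer_R(R\Lot_{R_0}R,\,Y).
\end{equation}
Here $R\Lot_{R_0}R$ is an $R$-algebra through the left factor and is augmented by the multiplication.

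We also need the following published facts.
\begin{enumerate}
\item[(F1)] Let $D$ be a diagram of algebras. For a local Artin $k$-algebra $A$ with residue field $k$, let $\Def_D(A)$ be the set of isomorphism classes of flat deformations of $D$ over $A$. Then $\Def_D$ is the deformation functor of the dg Lie algebra $\T(D)$ \cite{LM}.
\item[(F2)] A morphism of dg Lie algebras which is surjective on $H^0$, bijective on $H^1$ and injective on $H^2$ induces an isomorphism of deformation functors \cite{Manetti}.
\item[(F3)] Let $R$ be an augmented dg algebra with augmentation ideal $\bar R$, and let $\bar R$ act trivially on $X$. Then $\RDer(R,X)\simeq\Hom(\Harr(R)[-1],X)$, where the Harrison complex $\Harr(R)$ is a direct summand of the bar complex $\bigoplus_{n\ge1}(\bar R[1])^{\ot n}$. The cotangent complex of an algebra $P$ is computed by the Harrison complex with terms $P\ot\Harr_n(P)$, $n\geq1$. Here $\Harr_n(P)$ is the quotient of $P^{\ot n}$ by the signed shuffles, and it is a natural direct summand of $P^{\ot n}$. See \cite{Loday,LV}.
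\end{enumerate}

\begin{definition}
A morphism of dg Lie algebras is a \textbf{$1$-equivalence} if it is surjective on $H^0$ and bijective on $H^i$ for all $i\ge1$.
We write $L\sim L'$ if $L$ and $L'$ are connected by a zigzag of $1$-equivalences.
\end{definition}

A morphism whose fibre has no cohomology in positive degrees is a $1$-equivalence.
If $L\sim L'$, then the graded Lie algebras $H^{\ge1}(L)$ and $H^{\ge1}(L')$ are isomorphic, and by (F2) so are the deformation functors.

The tangent Lie algebra is not functorial.
The next two lemmas are the standard substitutes.

\begin{lemma}\label{Span}
For a morphism $f:R\to R'$ of dg algebras, there are morphisms of dg Lie algebras $\T(R)\leftarrow\mathfrak p\to\T(R')$ whose fibres are $\RDer_R(R',R')$ and $\RDer(R,\cone f)[-1]$ respectively.
\end{lemma}

\begin{proof}
Choose resolutions $Q\to R$ and $Q'\to R'$ such that $f$ is covered by a cell extension $Q\subset Q'$.
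Let $\mathfrak p\subset\Der(Q',Q')$ consist of the derivations preserving $Q$.
Restriction $\mathfrak p\to\Der(Q,Q)$ is surjective with kernel $\Der_Q(Q',Q')$.
The inclusion $\mathfrak p\to\Der(Q',Q')$ has cokernel $\Der(Q,Q'/Q)$.
\end{proof}

\begin{lemma}\label{Action}
Let a dg Lie algebra $\mathfrak d$ act by derivations on a dg algebra $R$, and let $Q\to R$ be a resolution.
If the induced map $\mathfrak d\to\Der(Q,R)$ is a quism, then $\mathfrak d$ and $\T(R)$ are connected by quisms of dg Lie algebras.
\end{lemma}

\begin{proof}
The fibre product $\mathfrak d\times_{\Der(Q,R)}\Der(Q,Q)$ is a dg Lie subalgebra of the product.
The map $\Der(Q,Q)\to\Der(Q,R)$ is a surjective quism, so both projections of the fibre product are quisms.
\end{proof}

\subsection{Negligible modules}\label{SectionNegligible}

\begin{definition}
Let $Y$ be a dg module over a dg algebra $R$.
A dg $R$-module $M$ is \textbf{$Y$-negligible} if $\RHom_R(M,Y(\gamma))$ is acyclic for every weight $\gamma$.
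\end{definition}

\begin{lemma}\label{Negligible}\quad
\begin{enumerate}
\item The $Y$-negligible modules are closed under shifts of degree and weight, cones, retracts and homotopy colimits, and under derived tensor product with any module.
\item Let $R_0\to R$ be a morphism. An $R$-module which is $Y$-negligible over $R_0$ is $Y$-negligible over $R$.
\item Let $E\to E'$ be a morphism of augmented $R$-algebras with $Y$-negligible cone. Then $\RDer_R(E',Y)\to\RDer_R(E,Y)$ is a quism.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first statement only the tensor product needs an argument.
It follows from the other closure properties, because every module is built from shifts of $R$.

For the second statement, write $M$ as the homotopy colimit of its bar construction over $R_0$.
Each term is $R\Lot_{R_0}X$, where $X=R\Lot_{R_0}\cdots\Lot_{R_0}R\Lot_{R_0}M$ is negligible over $R_0$.
Now use $\RHom_R(R\Lot_{R_0}X,-)=\RHom_{R_0}(X,-)$.

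For the third statement, we may assume that $E$ and $E'$ are cell extensions of $R$.
Let $J$ and $J'$ be their augmentation ideals.
Then $\RDer_R(E,Y)=\RHom_R(q(J),Y)$, where $q(J)$ denotes the derived indecomposables of $J$.
Computed with the standard simplicial resolution by free algebras, $q(J)$ is the homotopy colimit of the modules $(\Sym_R^{\ge1})^{\circ n}(J)$, $n\geq0$.
In characteristic $0$, each of these is a direct sum of natural retracts of tensor powers $J^{\ot_R m}$ with $m\ge1$.
The cone of $J^{\ot_R m}\to J'^{\ot_R m}$ is a finite extension of modules having $\cone(J\to J')$ as a tensor factor.
Hence the cone of $q(J)\to q(J')$ is negligible.
\end{proof}

Negligible modules will come from two sources, both involving infinitely many variables.
Vanishing phenomena of this kind are familiar from the work of Dwyer and Palmieri \cite{DP}.

\begin{lemma}\label{Exterior}
Let the weights lie in the free abelian group with basis $e_u$, $u\in I$, and let $J\subset I$ be infinite.
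Let $\Lambda_J$ be the exterior algebra on generators $\xi_u$, $u\in J$, of degree $1$ and weight $e_u$.
Let $Y=Y'\ot\Lambda_J$, where $Y'$ is a graded vector space whose weights do not involve $e_u$ for $u\in J$.
Then $k$ is $Y$-negligible over $\Lambda_J$.
\end{lemma}

\begin{proof}
Resolve $k$ by $\Lambda_J\ot k[y_u\mid u\in J]$ with $dy_u=\xi_u$.
Then $\RHom(k,Y(\gamma))$ is the product of the spaces $Y_{\gamma+\mu}$ over all monomials $y^\mu$.
Choose $u\in J$ such that $e_u$ does not occur in $\gamma$.
Only the factors with $\mu_u\in\{0,1\}$ can be nonzero, and those with $\mu_u=1$ form a subcomplex.
The component of the differential from $\mu_u=0$ to $\mu_u=1$ is, up to sign, multiplication by $\xi_u$.
This is bijective, so the complex is the cone of an isomorphism.
\end{proof}

\begin{lemma}\label{Polynomial}
Let $\Pi$ be a polynomial ring on variables of degree $0$, each homogeneous for the weights.
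Assume that every $\Pi_\gamma$ contains an infinite sequence of nonconstant monomials in pairwise disjoint sets of variables.
Let $Y$ be a complex of free $\Pi$-modules with $Y^i=0$ for $i<0$.
Then every dg $\Pi$-module which is acyclic in at least one weight is $Y$-negligible.
\end{lemma}

\begin{proof}
Let $M$ be acyclic in weight $\delta$.

Suppose first that $M$ is an ordinary cyclic module with a generator of weight $\epsilon$.
Then $M$ is annihilated by $\Pi_{\delta-\epsilon}$, which contains an infinite sequence that is regular on every nonzero free module $F$.
By Rees' lemma, $\Ext^i_\Pi(M,F(\gamma))=0$ for all $i$ and $\gamma$.
An arbitrary ordinary module with $M_\delta=0$ is a filtered union of finite extensions of such cyclic modules, so it satisfies the same vanishing.
Therefore $\RHom(M,Y(\gamma))\simeq\RHom(M,Y^{\ge n}(\gamma))$ for every $n$, where $Y^{\geq n}$ is the subcomplex of terms of degree at least $n$.
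The right hand side has cohomology only in degrees $\ge n$.
Hence $M$ is negligible.

The lemma follows for $M$ with bounded cohomology.
If the cohomology is bounded above, then $\RHom(M,Y(\gamma))\simeq\RHom(\tau^{\le-n}M,Y(\gamma))$ for every $n$, and the latter again has cohomology only in degrees $\ge n$.
Finally, a general $M$ is the homotopy colimit of its truncations $\tau^{\le n}M$.
\end{proof}

\section{Statement of main theorem}\label{SectionStatement}

Fix a small category $\cC$ and a diagram $D$ of algebras on $\cC$.

\subsection{Subdivision of category}\label{SectionSubdivision}

Let $\cP$ be the set of strings
\[
(c_0\to c_1\to\cdots\to c_r;\ n_0<n_1<\cdots<n_r),\qquad r\ge0,
\]
where the arrows are arbitrary morphisms of $\cC$ and $n_i\in\N$.
Put $p\le p'$ if $p$ arises from $p'$ by deleting some of the pairs $(c_i,n_i)$ and composing the arrows.
This makes $\cP$ a poset, and taking the last object defines a functor $\mathrm{last}:\cP\to\cC$.

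Let $\cF$ be the poset of finite nonempty chains in $\cP$, ordered by inclusion.
We have functors
\[
\cF\xrightarrow{\ \max\ }\cP\xrightarrow{\ \mathrm{last}\ }\cC .
\]
The pullbacks of $D$ to $\cP$ and $\cF$ are again denoted $D$.
Thus $D(\sigma)=D(\max\sigma)$ for $\sigma\in\cF$.
Subdivision is also a step in the associative CCT \cite{GS2}.

\subsection{Graded algebra of diagram}\label{SectionS}

Let $I:=\cP\times\N$ and let $\pi:I\to\cP$ be the projection.
Let $\Z^{(I)}$ be the free abelian group with basis $e_u$, $u\in I$.
Let $\Lambda$ be the exterior algebra on generators $\xi_u$ of degree $1$ and weight $e_u$.
For a finite set $U\subset I$, the product of the $\xi_u$ with $u\in U$ spans a line $\lambda_U\subset\Lambda$.
We call $U$ \emph{admissible} if $\pi U\in\cF$, that is, if $\pi U$ is a nonempty chain.

\begin{definition}
For a diagram $M$ of complexes on $\cF$, put
\[
S_+(M):=\bigoplus_{U\text{ admissible}}M(\pi U)\ot\lambda_U .
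\]
For a diagram $E$ of dg algebras on $\cF$, put $S(E):=k\oplus S_+(E)$.
The product of $a\ot\xi\in E(\pi U)\ot\lambda_U$ and $b\ot\xi'\in E(\pi U')\ot\lambda_{U'}$ is
\[
(-1)^{|\xi||b|}\,ab\ot\xi\xi'
\]
if $U\cup U'$ is admissible, and zero otherwise.
Here $a$ and $b$ are first mapped to $E(\pi(U\cup U'))$.
Finally, put $S:=S(D)$.
\end{definition}

$S(E)$ is a dg $\Lambda$-algebra through $\xi_u\mapsto1\ot\xi_u$.
If $M$ is an $E$-module, then the same formula makes $S_+(M)$ an $S(E)$-module.
The algebra $S$ has zero differential, and the degree of a homogeneous element is the sum of the coordinates of its weight.
It is an exterior Stanley--Reisner ring with coefficients in $D$.
For deformations of ordinary Stanley--Reisner rings, see \cite{AC}.

\begin{example}
If $\cC$ is already a poset, everything below works with $\cP=\cC$.
Let $D$ be a single morphism $A_0\to A_1$.
Then all finite nonempty $U$ are admissible.
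The coefficient of $\lambda_U$ in $S$ is $A_0$ if $\pi U=\{0\}$, and $A_1$ otherwise.
The morphism is recovered as multiplication by any $\xi_u$ with $\pi u=1$.
\end{example}

\subsection{Diagram algebra}\label{SectionB}

Let $W_0:=k$ and $W_1:=S^1$.
For $n\ge2$, let $W_n\subset(S^1)^{\ot n}$ consist of the tensors which are annihilated by the multiplication of any two adjacent factors.
The sum $W:=\bigoplus_nW_n$ is the Koszul dual coalgebra of $S$.
We keep its weights, but we \emph{place it in degree $0$}.
The inclusions $W_n\subset S^1\ot W_{n-1}$, together with zero on $W_0$, define a map $\partial:W\to S^1\ot W$.
This extends to the differential of the Koszul complex
\[
K:=S\ot W,
\]
which is a dg $S$-module.

We now enlarge the group of weights to
\[
\Gamma:=\Z^{(I)}\times\Z/2,
\]
where the weights used so far have second coordinate $0$.
Let $V$ be the vector space in degree $0$ with basis
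\[
v_{\gamma,j}\quad\text{of weight }(\gamma,1),\qquad\gamma\in\Z^{(I)},\ j\in\N .
\]
Consider the dg algebra
\[
\B:=\Sym_S(K\ot V)=S\ot\Sym(W\ot V).
\]
Its differential is the $S$-linear derivation extending $\partial$, and we denote it by $\partial$ again.

\begin{definition}\label{DefB}
The \textbf{commutative diagram algebra} of $D$ is
\[
B:=\{f\in\Sym(W\ot V)\mid f\text{ has weight }0\text{ and }\partial f=0\}.
\]
\end{definition}

This is a subalgebra of a polynomial ring.
All its elements have degree $0$ and weight $0$, so $\T(B)$ is the tangent Lie algebra of $B$ as an ordinary ungraded algebra.

\subsection{Main theorem}\label{SectionTheorem}

\begin{theorem}\label{MAIN}
Let $\cC$ be any small category and let $D$ be any diagram of commutative $k$-algebras on $\cC$.
Then the algebra $B$ of Definition \ref{DefB} is a normal domain, and
\[
\T(B)\sim\T(D).
\]
In particular, there are isomorphisms
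\[
\bigoplus_{i\ge1}T^i(B)\cong\bigoplus_{i\ge1}T^i(D)\qquad\text{and}\qquad\Def_B\cong\Def_D
\]
of graded Lie algebras and of deformation functors respectively.
\end{theorem}

Let $X$ be a separated scheme of finite type over $k$.
Let $D$ be the diagram of functions on the finite intersections of an affine open cover.
Then $\Def_D\cong\Def_X$ and $T^i(D)\cong\Ext^i(\mathbb L_X,\cO_X)$, where $\mathbb L_X$ is the cotangent complex \cite{MM}.
Hence we obtain:

\begin{corollary}
For every separated scheme $X$ of finite type over $k$, there is a normal integral affine $k$-scheme $\Spec B$ with
\[
\Def_{\Spec B}\cong\Def_X\qquad\text{and}\qquad T^i(B)\cong\Ext^i(\mathbb L_X,\cO_X)\quad\text{for all }i\ge1 .
\]
\end{corollary}

\begin{remark}
The corollary has no hypothesis on the singularities of $X$, on line bundles or on the groups $H^i(X,\cO_X)$.
For a projective K3 surface, for instance, $B$ has the full $20$-dimensional deformation space, including the directions in which no ample bundle extends.

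The price is that $B$ is not Noetherian.
Indeed, it is graded by polynomial degree, with $k$ in degree $0$ and an infinite-dimensional part of degree $2$.
If $\cC$ is countable and all $D(c)$ have countable dimension, then $B$ has countable dimension.
\end{remark}

\section{Proof of main theorem}\label{SectionProof}

We prove $\T(D)\sim\T(S)\sim\T(\B)\sim\T(B)$.
Recall that $\T(S)$ and $\T(\B)$ consist of weight preserving derivations.

\subsection{Lemmas}\label{SectionLemmas}

Let $\Phi:\cC'\to\cC$ be a functor and let $g:c'\to c$ be a morphism of $\cC$.
The \emph{factorization category} of $g$ has as objects the triples $(x,a,b)$, where $x\in\cC'$ and $c'\xrightarrow{a}\Phi x\xrightarrow{b}c$ has composite $g$.
Its morphisms are the morphisms of $\cC'$ compatible with $a$ and $b$.

\begin{lemma}\label{Change}
Assume that all factorization categories of $\Phi$ are weakly contractible.
Then for every diagram $D$ on $\cC$, the dg Lie algebras $\T(\Phi^*D)$ and $\T(D)$ are connected by quisms.
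\end{lemma}

\begin{proof}
Let $Q\to\Phi^*D$ be a resolution.
The left Kan extension $\Phi_!Q$ is a cell diagram on $\cC$.
Its value at $c$ is the colimit of $Q$ over the comma category $\Phi/c$.
The restriction of $Q$ to $\Phi/c$ is a cell diagram, so this is the homotopy colimit of $D\Phi$ over $\Phi/c$.
The hypothesis says precisely that $\Phi/c\to\cC/c$ is homotopy cofinal.
Since $\cC/c$ has a terminal object, the cofinality theorem \cite[Section 19.6]{Hirschhorn} shows that $\Phi_!Q\to D$ is a quism.
Consequently the unit $Q\to\Phi^*\Phi_!Q$ is a quism as well.

Kan extension of derivations gives a morphism of dg Lie algebras
\[
\Der(Q,Q)\to\Der(\Phi_!Q,\Phi_!Q)=\Der(Q,\Phi^*\Phi_!Q).
\]
It is composition with the unit, so it is a quism.
\end{proof}

\begin{lemma}\label{Subdivision}
The functors $\mathrm{last}:\cP\to\cC$ and $\max:\cF\to\cP$ satisfy the hypothesis of Lemma~\ref{Change}.
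\end{lemma}

\begin{proof}
For $\mathrm{last}$, the factorization category of $g:c'\to c$ is a poset.
Consider the subposet of triples $(p,a,b)$ in which all integers occurring in $p$ are smaller than $n$.
Let $p*b$ be the string $p$ prolonged by the arrow $b$ and the integer $n$.
The natural inequalities
\[
(p,a,b)\le(p*b,\,g,\,\mathrm{id}_c)\ge((c;n),\,g,\,\mathrm{id}_c)
\]
show that the inclusion of this subposet is null-homotopic.
These subposets exhaust the factorization category, which is therefore weakly contractible.

For $\max$, the factorization category of $p'\le p$ consists of the chains $\sigma$ with $p'\le\max\sigma\le p$.
It is contracted by $\sigma\subset\sigma\cup\{p\}\supset\{p\}$.
\end{proof}

From now on we may therefore regard $D$ as a diagram on $\cF$.

\begin{lemma}\label{DtoS}
$\T(D)\sim\T(S)$.
\end{lemma}

\begin{proof}
Let $E\to D$ be a resolution on $\cF$.
Then $S(E)\to S$ is a quism.

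A derivation of $E$ acts on $S(E)$ through the coefficients.
For $u\in I$ and $a\in E(\{\pi u\})$, there is a further derivation of $S(E)$.
It multiplies the summand $E(\pi U)\ot\lambda_U$ by the image of $a$ if $u\in U$, and it annihilates the other summands.
These further derivations commute with each other in the graded sense, and only finitely many of them act on a given summand.
We obtain an action on $S(E)$ of the dg Lie algebra
\[
\mathfrak d:=\Der(E,E)\ltimes\prod_{u\in I}E(\{\pi u\}).
\]
The projection $\mathfrak d\to\Der(E,E)=\T(D)$ is surjective, and its kernel has cohomology only in degree $0$.
Hence it is a $1$-equivalence.

Choose a resolution $Q\to S(E)$ which is a cell extension of $\Lambda$, with generators whose weights are nonzero and have nonnegative coordinates.
By Lemma \ref{Action}, it remains to prove that $\mathfrak d\to\Der(Q,S(E))$ is a quism.
Both sides surject compatibly onto $\Der(\Lambda,S(E))=\prod_uE(\{\pi u\})$.
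The induced map of kernels is the case $M=E$ of the natural map
\[
\varphi_M:\Der(E,M)\to\Der_\Lambda(Q,S_+(M)),
\]
which is defined for every dg $E$-module $M$.

As functors of $M$, both sides of $\varphi_M$ are exact, preserve quisms and commute with limits.
So we may replace $M=E$ by $M=D$.
For $\sigma\in\cF$ and an ordinary $D(\sigma)$-module $N$, define a $D$-module $\rho_\sigma N$ by
\[
(\rho_\sigma N)(\tau):=\begin{cases}N&\text{if }\tau\subset\sigma,\\0&\text{otherwise.}\end{cases}
\]
Every ordinary $D$-module $M$ embeds into $\prod_\sigma\rho_\sigma M(\sigma)$.
Hence $D$ has a right resolution by products of modules $\rho_\sigma N$.
This resolution is the limit of the tower of its finite quotient complexes, and the maps of the tower are surjective.
It therefore suffices to treat $M=\rho_\sigma N$.

Let a superscript $\sigma$ denote the part of an algebra whose weights involve only the $e_u$ with $\pi u\in\sigma$.
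This part is a quotient algebra, and $Q^\sigma\to S(E)^\sigma$ is a quism from a cell extension of $\Lambda^\sigma$.
Put
\[
A:=E(\sigma)\ot\Lambda^\sigma,\qquad Y:=N\ot\Lambda^\sigma .
\]
The maps $E(\tau)\to E(\sigma)$ for $\tau\subset\sigma$ define a morphism $S(E)^\sigma\to A$, and $Y$ is an $A$-module.
The modules $S_+(\rho_\sigma N)$ and $Y$ agree in all nonzero weights.
Thus $\varphi_M$ becomes the restriction map
\[
\Der(E(\sigma),N)=\Der_{\Lambda^\sigma}(A,Y)\longrightarrow\Der_{\Lambda^\sigma}(Q^\sigma,Y).
\]
Both $A$ and $Q^\sigma$ are cell extensions of $\Lambda^\sigma$.
Hence the fibre of this map is $\RDer_{Q^\sigma}(A,Y)$, and we must show that it is acyclic.

Let $Z$ be the cone of $S(E)^\sigma\to A$.
Filter $Z$, as a $\Lambda^\sigma$-module, by the cardinality of $\pi U$.
The filtration is finite, and its quotients are direct sums of modules $Z_\tau$, $\tau\subset\sigma$, where $Z_\tau$ collects the summands with $\pi U=\tau$.
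The module $Z_\sigma$ is the cone of an isomorphism.
If $\tau\ne\sigma$, choose $p\in\sigma\setminus\tau$ and put $J:=\pi^{-1}(p)$.
All $\xi_u$ with $u\in J$ act on $Z_\tau$ by zero.
By Lemma~\ref{Exterior}, $Z_\tau$ is $Y$-negligible over $\Lambda_J$.
By Lemma \ref{Negligible}, $Z$ is $Y$-negligible over $\Lambda^\sigma$, and hence over $Q^\sigma$.

It follows that $A\Lot_{Q^\sigma}Z$ is $Y$-negligible over $A$.
This module is the cone of the morphism $A\to A\Lot_{Q^\sigma}A$ of augmented $A$-algebras.
By \eqref{EQBaseChange} and Lemma \ref{Negligible},
\[
\RDer_{Q^\sigma}(A,Y)\simeq\RDer_A(A\Lot_{Q^\sigma}A,Y)\simeq\RDer_A(A,Y)\simeq0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{Koszul}
The algebra $S$ is Koszul.
That is, if $S$ is regarded as an ordinary graded ring, then $\Tor^S_n(k,k)$ lies in weights whose coordinates sum to $n$.
\end{lemma}

\begin{proof}
If $D(p)=0$, then all summands of $S$ with $p\in\pi U$ vanish, so we may discard $p$.
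For every remaining $p$, choose a basis of $D(p)$ containing $1$.

A given weight involves only a finite set $I_0\subset I$.
The bar complex in that weight depends only on the subalgebra $S'\subset S$ formed by the summands with $U\subset I_0$.
Order $I_0$ linearly so that $\pi u<\pi u'$ implies $u<u'$.
If $U\subset I_0$ is admissible with last element $u$, then $D(\pi U)=D(\pi u)$.

Choose positive integers $w(u)$, $u\in I_0$, which strictly decrease along the order.
Define an increasing filtration on the summand $D(\pi u)\ot\lambda_U$ by putting $1\ot\lambda_U$ in level $0$ and the whole summand in level $w(u)$.
Since $w$ decreases, this filtration of $S'$ is multiplicative.

Let $z_{u,a}$ be the class of $a\ot\xi_u$ in the associated graded algebra, where $a$ is a basis element of $D(\pi u)$.
Let $u_1<\cdots<u_n$ form an admissible set.
If $a_i\ne1$ for some $i<n$, then the product $z_{u_1,a_1}\cdots z_{u_n,a_n}$ is taken in a level greater than $w(u_n)$, so it vanishes.
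Otherwise it is the class of $a_n\ot\xi_{u_1}\cdots\xi_{u_n}$, and these classes together with $1$ form a basis.
Hence the associated graded algebra is the exterior algebra on the $z_{u,a}$ modulo the monomials $z_{u,a}z_{u',a'}$ for which
\[
u=u',\qquad\text{or}\qquad\pi u,\pi u'\text{ are incomparable},\qquad\text{or}\qquad u<u'\text{ and }a\ne1 .
\]
A quotient of an exterior algebra by quadratic monomials is Koszul, by Fr\"oberg's theorem \cite{Froberg} and a filtered colimit over finite sets of generators.
The induced filtration of the bar complex of $S'$ is finite in each weight.
Its spectral sequence shows that $S'$ is Koszul.
\end{proof}

By the standard characterization of Koszul algebras \cite[Chapter 2]{PP}, the augmentation $K\to k$ is a quism, and $W$ is the cohomology of the bar construction of $S$.
In our dg conventions, this cohomology lies in degree $0$.
Let $X$ be a weighted vector space in degree $0$ with trivial $S$-action.
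Then $\RHom_S(k,X)=\Hom(W,X)$, and together with (F3) this gives
\begin{equation}\label{EQConcentration}
\begin{aligned}
H^i\RHom_S(k,X)&=0&&\text{for }i\ne0,\\
H^i\RDer(S,X)&=0&&\text{for }i\ne-1 .
\end{aligned}
\end{equation}

\begin{lemma}\label{StoBB}
The inclusion $B\to\B_0$ into the part of weight $0$ is a quism, and $\T(S)\sim\T(\B)$.
\end{lemma}

\begin{proof}
As a dg $S$-module, $\B=S\oplus\B_+$ with $\B_+:=\bigoplus_{n\ge1}\Sym^n_S(K\ot V)$.
The $n$th summand is a retract of $K^{\ot_Sn}\ot V^{\ot n}$.
Applying $K\to k$ to the first factor gives a quism of dg $S$-modules
\[
K^{\ot_Sn}\longrightarrow k\ot_SK^{\ot_S(n-1)}=W^{\ot(n-1)},
\]
whose target has zero differential and trivial action.
So in the derived category of $S$, the module $\B_+$ is a retract of a trivial module $X$ placed in degree $0$.

In particular, $\B_+$ has cohomology only in degree $0$.
The part of $S$ of weight $0$ is $k$.
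Thus $\B_0$ has cohomology only in degree $0$.
Since $\B$ has no elements of negative degree, this cohomology is $B$.

Apply Lemma \ref{Span} to $S\to\B$.
One fibre is $\RDer(S,\B_+)[-1]$, which has cohomology only in degree $0$ by \eqref{EQConcentration}.
Since $S\to\B$ is a cell extension, the other fibre is
\[
\RDer_S(\B,\B)=\Hom_S(K\ot V,\B)=\Hom_S(K\ot V,\B_+).
\]
The second equality holds because the weights of $K\ot V$ have $\Z/2$-coordinate $1$, while those of $S$ have $\Z/2$-coordinate $0$.
By \eqref{EQConcentration}, this fibre also has cohomology only in degree $0$.
Hence both morphisms of Lemma \ref{Span} are $1$-equivalences.
\end{proof}

\begin{lemma}\label{BBtoB}
$\T(\B)\sim\T(B)$.
\end{lemma}

\begin{proof}
We first claim that every dg $\B$-module which is acyclic in at least one weight is $\B$-negligible.
The polynomial ring $\Pi:=\Sym(W_0\ot V)=\Sym(V)$ consists of cycles of $\B$.
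Moreover, $\B$ is a complex of free $\Pi$-modules in nonnegative degrees.
The space $\Pi_{(\gamma,1)}$ contains the variables $v_{\gamma,j}$, and $\Pi_{(\gamma,0)}$ contains the monomials $v_{\gamma,2j}v_{0,2j+1}$.
So the claim follows from Lemmas \ref{Polynomial} and \ref{Negligible}.

Let $k[\Gamma]$ be the group algebra, with basis $t^\delta$, placed in degree $0$ and weight $0$ and augmented by $t^\delta\mapsto1$.
There is a morphism of augmented $\B$-algebras
\[
\B\Lot_B\B\longrightarrow\B\ot k[\Gamma],\qquad b\ot b'\longmapsto bb'\ot t^\delta\quad\text{for }b'\in\B_\delta .
\]
As a map of $\B$-modules, it is the direct sum over $\delta\in\Gamma$ of the multiplication maps $\B\Lot_B\B_\delta\to\B$.
In weight $\delta$, the $\delta$th of these maps is $\B_0\Lot_B\B_\delta\to\B_\delta$, which is a quism by Lemma \ref{StoBB}.
By the claim, its cone is $\B$-negligible.
Now \eqref{EQBaseChange} and Lemma~\ref{Negligible} give
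\[
\RDer_B(\B,\B)\simeq\RDer_{\B}(\B\ot k[\Gamma],\B)\simeq\RDer(k[\Gamma],\B_0)\simeq\Hom_\Z(\Gamma,B).
\]
The last step uses that $k[\Gamma]$ is a filtered union of smooth algebras, so that its cotangent complex is the free module $\Gamma\ot_\Z k[\Gamma]$.

Apply Lemma \ref{Span} to $B\to\B$.
We have just shown that one fibre has cohomology only in degree $0$.
The other fibre is acyclic, because $B$ has a resolution concentrated in weight $0$ and the cone of $B\to\B$ is acyclic in weight $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Lemmas \ref{Change} and \ref{Subdivision} allow us to replace $\cC$ by $\cF$.
Lemmas \ref{DtoS}, \ref{StoBB} and \ref{BBtoB} then give $\T(D)\sim\T(B)$.
The statement on deformation functors follows from (F1) and (F2).

The algebra $B$ is a domain because it lies in the polynomial ring $\Sym(W\ot V)$.
Let $f$ be a polynomial with $bf=a$, where $a,b\in B$ and $b\ne0$.
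Then $f$ has weight $0$ and $b\,\partial f=0$, so $f\in B$.
Thus $B$ is the intersection of its fraction field with a polynomial ring, and so it is integrally closed.
\end{proof}

\subsection{Discussion}\label{SectionDiscussion}

The first stage, Lemma \ref{DtoS}, is a graded version of the CCT.
It would be enough if we were content with deformations preserving a grading.
The difficulty lies in forgetting the grading, since derivations of all other weights then contribute to the cohomology.

For an ordinary cone over a projective variety, the positive weights are handled by ampleness and the negative weights by depth.
In the second stage, the Koszul complex $K$ takes the place of the ample bundle.
Koszulness is what keeps all its symmetric powers in a single degree, so that $B$ is an ordinary algebra.
The infinitely many variables $v_{\gamma,j}$ provide infinite depth, and for this reason the comparison holds in all positive degrees at once.
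The factor $\Z/2$ amounts to taking the second Veronese subring.
It removes the term $\Hom_S(K\ot V,S)$, on which \eqref{EQConcentration} gives no information.

Each of the lemmas changes the cohomology in degree $0$.
This is not an artefact of the construction, because the derivations of an algebra form a module over it.

\begin{proposition}\label{DegreeZero}
No commutative $k$-algebra $R$ has $\Der_k(R,R)\cong\mathfrak{sl}_2(k)$.
In particular, no commutative algebra has a tangent Lie algebra quasi-isomorphic to that of the projective line.
\end{proposition}

\begin{proof}
Suppose that $\g:=\Der_k(R,R)$ is $\mathfrak{sl}_2(k)$.
Let $J$ be the annihilator of the $R$-module $\g$.
Then $\bar R:=R/J$ is finite-dimensional.
The identity
\[
[\theta,r\eta]=\theta(r)\eta+r[\theta,\eta]
\]
shows that $\g$ preserves $J$.
It also shows that $\mathfrak a\g$ is a Lie ideal whenever $\mathfrak a\subset\bar R$ is a $\g$-stable ideal.

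In characteristic $0$, a derivation of a finite-dimensional algebra preserves each maximal ideal $\mathfrak m$ and vanishes on the residue field.
Since $\g$ is a faithful $\bar R$-module, $\mathfrak m\g\ne\g$.
Hence $\mathfrak m\g=0$, and so $\mathfrak m=0$.
Thus $\bar R$ is a field and the bracket is $\bar R$-bilinear.
As $\g$ is nonabelian of dimension $3$, this forces $\bar R=k$.

So $R=k\oplus J$, and every derivation takes values in $N:=\{r\in J\mid Jr=0\}$ and therefore annihilates $J^2$.
Conversely, every linear map $J/J^2\to N$ defines a derivation.
Hence $\g=\Hom(J/J^2,N)$, and both spaces are finite-dimensional.
The bracket is $\theta\iota\eta-\eta\iota\theta$, where $\iota:N\to J/J^2$ is the natural map.
If $\iota=0$, then $\g$ is abelian.
Otherwise $\theta\mapsto\mathrm{tr}(\iota\theta)$ is a nonzero functional vanishing on all brackets.
Both cases are impossible.
\end{proof}

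\section{Diagram of polynomial algebras}\label{SectionRealization}

We now use the main theorem to find out which deformation problems come from commutative algebras.
In this section, \emph{$k$ is algebraic over $\Q$}.

Let $R$ be a dg algebra in nonpositive degrees with an augmentation $R\to k$.
The dg Lie algebra $\T(k/R)$ describes the deformations of this point of $\Spec R$, with $R$ kept fixed.
We shall keep $R$ fixed by attaching it to a diagram which has neither deformations nor automorphisms.

Let $\Pol$ be a small full subcategory of the category of polynomial $k$-algebras, containing $k[x_1,\dots,x_m]$ for all $m\ge0$.
Let $\cO$ be the tautological diagram $P\mapsto P$ on $\Pol$.
The proof of the next lemma rests on the vanishing of the higher self-extensions of the additive group in characteristic $0$, compare \cite{Breen}.

\begin{lemma}\label{Rigid}
$\T(\cO)$ is acyclic.
\end{lemma}

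\begin{proof}
In this proof, tensor and exterior powers are taken over $\Q$.
Undecorated $\Hom$ and $\Ext$ refer to diagrams of $\Q$-vector spaces on $\Pol$.
We first show that for $n\geq 1$
\begin{equation}\label{EQExt}
\Ext^i(\cO^{\ot n},\cO)=0\ \text{ for }i>0,\qquad\Hom(\cO^{\ot n},\cO)=k\cdot(\text{product}).
\end{equation}

The diagram $\Q[\cO^m]$, which sends $P$ to the vector space with basis the set $P^m$, is freely generated at the object $k[x_1,\dots,x_m]$.
So it is projective, and $\Hom(\Q[\cO^m],\cO)=k[x_1,\dots,x_m]$.
Hence the bar complex of the additive group $\cO^n$, with coefficients in $\Q$, consists of projective diagrams.
Applying $\Hom(-,\cO)$ to it gives the polynomial cochains of the algebraic group $\mathbb G_a^n$.
In characteristic $0$, their cohomology is an exterior algebra on $n$ generators \cite[I.4]{Jantzen}, so it has dimension $2^n$ over $k$.

On the other hand, the rational homology of the additive group of a $\Q$-vector space is its exterior algebra.
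The map $[w_1|\cdots|w_i]\mapsto w_1\wedge\cdots\wedge w_i$ is therefore a natural quism from the bar complex to $\bigoplus_i\bigwedge^i(\cO^n)[i]$.
Consequently
\[
\sum_{i,j}\dim_k\Ext^j\bigl(\textstyle\bigwedge^i(\cO^n),\cO\bigr)=2^n .
\]
The $i\times i$ minors give $\binom ni$ independent elements of $\Hom(\bigwedge^i(\cO^n),\cO)$, and these already account for the whole sum.
As $\cO^{\ot n}$ is a direct summand of $\bigwedge^n(\cO^n)$, we obtain \eqref{EQExt}.

As a complex, $\T(\cO)$ is $\RHom_{\cO}(\Omega,\cO)$, where $\Omega(P):=\Omega_{P/k}$.
Since $k$ is algebraic over $\Q$, the module $\Omega_{P/k}$ is also the cotangent complex of $P$ over $\Q$.
By (F3), applied over $\Q$, the diagrams $\cO\ot_\Q\Harr_n(\cO)$ form a resolution of $\Omega$.
By \eqref{EQExt}, $\T(\cO)$ is then computed by the Harrison cochains of the form $(a_1,\dots,a_n)\mapsto c\,a_1\cdots a_n$ with $c\in k$.

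Such a cochain must vanish on signed shuffles.
For odd $n\ge3$, the signs of the $(1,n-1)$-shuffles sum to $1$.
For even $n\ge4$, the signs of the $(2,n-2)$-shuffles sum to $n/2$.
So only $n=1$ and $n=2$ contribute.
The coboundary of the identity is the product, hence the complex is acyclic.
\end{proof}

\begin{theorem}\label{Realization}
Let $k$ be algebraic over $\Q$ and let $R$ be an augmented dg algebra in nonpositive degrees.
Then there is a normal domain $B$ with
\[
\T(B)\sim\T(k/R).
\]
Moreover, $\Def_B(A)$ is naturally the set of augmented algebra morphisms $H^0(R)\to A$.
\end{theorem}

\begin{proof}
In characteristic $0$, dg algebras in nonpositive degrees and simplicial algebras have the same homotopy theory \cite{Quillen}.
Choose an augmented simplicial polynomial algebra $G$ which represents $R$.
We regard it as a functor $G:\cJ\to\Pol$, where $\cJ$ is the opposite of the simplex category and $\Pol$ is chosen large enough.
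The homotopy colimit of $G$ is $R$, and its ordinary colimit is $H^0(R)$.

Let $\cC$ be the category formed by $\cJ$, $\Pol$ and one more object $\infty$, with the following additional morphisms.
For $j\in\cJ$ and $P\in\Pol$, the morphisms $j\to P$ are the algebra morphisms $G(j)\to P$.
There is also exactly one morphism $j\to\infty$.
Define a diagram $D$ on $\cC$ by
\[
D(j):=G(j),\qquad D(P):=P,\qquad D(\infty):=k,
\]
where $j\to\infty$ acts by the augmentation.

Let $D_0$ be the restriction of $D$ to the full subcategory $\cC_0$ obtained by omitting $\infty$.
It is the pullback of $\cO$ along the functor $\cC_0\to\Pol$ which is $G$ on $\cJ$ and the identity on $\Pol$.
The factorization category of $g:P'\to P$ for this functor has the terminal object $(P,g,\mathrm{id})$.
By Lemmas \ref{Change} and \ref{Rigid}, $\T(D_0)$ is acyclic.

Let $E_0\to D_0$ be a resolution.
No morphism goes from $\Pol$ to $\cJ$, so $E_0$ restricts to a cell diagram on $\cJ$.
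The colimit $\tilde R$ of this restriction is therefore a model of the augmented dg algebra $R$.
Choose a cell extension $\tilde R\to\tilde k$ with a quism $\tilde k\to k$ extending the augmentation.
Setting $E(\infty):=\tilde k$ extends $E_0$ to a resolution $E$ of $D$.
Restriction of derivations gives an exact sequence of dg Lie algebras
\[
0\to\Der_{\tilde R}(\tilde k,\tilde k)\to\Der(E,E)\to\Der(E_0,E_0)\to0 .
\]
The quotient is acyclic, so $\T(D)$ is quasi-isomorphic to $\T(k/R)$.
Let $B$ be the commutative diagram algebra of $D$.
The first assertion now follows from Theorem \ref{MAIN}.

Since $\T(D_0)$ is acyclic, every deformation of $D_0$ over $A$ is trivial, and it has a unique trivialization.
The only flat deformation of $k$ is $A$.
A deformation of $D$ thus amounts to a compatible family of morphisms $G(j)\to A$ lifting the augmentations.
This is the same as an augmented morphism $H^0(R)\to A$.
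\end{proof}

\begin{corollary}\label{Murphy}
Let $k$ be algebraic over $\Q$.
\begin{enumerate}
\item Let $L$ be a dg Lie algebra with $L^i=0$ for $i\le0$ and $\dim L^i<\infty$ for all $i$. Then $L\sim\T(B)$ for some normal domain $B$. In particular, every graded Lie algebra satisfying these conditions is $\bigoplus_{i\ge1}T^i(B)$ for some normal domain $B$.
\item Every complete Noetherian local $k$-algebra with residue field $k$ pro-represents $\Def_B$ for some normal domain $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
The second statement is Theorem \ref{Realization} for $R$ concentrated in degree $0$.

For the first, let $R$ be the dual of the Chevalley--Eilenberg coalgebra $C_*(L)=\Sym(L[1])$.
It is an augmented dg algebra in nonpositive degrees.
The Chevalley--Eilenberg resolution $C_*(L)\ot UL$ of $k$ is a cocommutative dg coalgebra \cite[Appendix B]{Quillen}.
Let $\tilde k$ be its dual.
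The enveloping algebra $UL$ is finite-dimensional in each degree, so by the Poincar\'e--Birkhoff--Witt theorem, $\tilde k=R\ot\Sym(L^\vee)$ as a graded algebra.
The generators $L^\vee$ have negative degrees.
Hence $\tilde k$ is a cell extension of $R$, and it is quasi-isomorphic to $k$.

Right multiplication on $UL$ defines a morphism of dg Lie algebras $L\to\Der_R(\tilde k,\tilde k)$.
Its composite with the quism $\Der_R(\tilde k,\tilde k)\to\Der_R(\tilde k,k)=L$ is the identity up to sign.
So $L$ is quasi-isomorphic to $\T(k/R)$, and Theorem \ref{Realization} applies.
\end{proof}

Vakil's theorem \cite{Vakil} realizes the singularities of finite type over $\Z$, up to smooth factors, as deformation spaces of isolated singularities.
Corollary \ref{Murphy} gives up finite generation of the algebra.
In return there is no smooth factor, the local ring need not be algebraizable, and the entire dg Lie algebra can be prescribed in positive degrees.

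Our proofs use characteristic $0$ in an essential way, both to work with dg algebras and to treat symmetric powers as retracts of tensor powers.
We do not know whether the conclusion depends on it.

\begin{problem}
Let $D$ be a diagram of commutative algebras over a field of positive characteristic.
Is there a single commutative algebra $B$ with $\Def_B\cong\Def_D$ and $T^i(B)\cong T^i(D)$ for all $i\ge1$?
\end{problem}

\end{document}
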